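# Near-Linear Dependence on the Threshold in the Online Language Edit Distance Problem for Palindromes and Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string $T$ of length $n$ arrives character by character. After each character, we must report the edit distance from the current prefix to the language of palindromes, or of squares, provided that it is at most $k$. Bathie, Kociumaka, and Starikovskaya solved both problems with $\tilde O(k^2)$ space and time per character in the streaming model, and with $\tilde O(k^4)$ in the deterministic read-only model. We improve both results.

1. We give *streaming* algorithms with $\tilde O(k\Gamma)$ space and amortised time per character, where $\Gamma=\min\{\sqrt k,\,2^{O(\sqrt{\log n\log\log n})}\}$. The space is optimal up to a factor $n^{o(1)}$. The same bounds hold for streaming pattern matching with $k$ edits.
2. We give *deterministic read-only* algorithms with $\tilde O(k)$ space and $\tilde O(k)$ worst-case time per character. Up to logarithmic factors, this matches their bounds for the Hamming distance.

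## 1 Introduction

The language distance problem, which goes back to Aho and Peterson [1], asks how many edits are needed to turn a string into a word of a fixed language. Bathie, Kociumaka, and Starikovskaya [4] studied its online, small-space version for the language PAL of palindromes and the language SQ of squares.

**Problem 1.1** ($k$-LED-PAL, resp. $k$-LED-SQ).
*Input:* A string $T\in\Sigma^n$, revealed from left to right, and an integer $k\in[1..n]$.
*Output:* Upon reading $T[i]$, the minimum of $k+1$ and the edit distance from $T[1..i]$ to PAL (resp. SQ).

For the Hamming distance, they obtained $\tilde O(k)$ space and time per character in both the streaming and the read-only model. (The notation $\tilde O$ hides powers of $\log n$.) Their bounds for the edit distance are larger by factors of $k$ and $k^3$, respectively.

**Our results.** We close this gap in the read-only model and reduce it to $n^{o(1)}$ in the streaming model. Throughout, $C$ denotes a sufficiently large constant, and
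$$\Gamma=\min\bigl\{\sqrt k,\ 2^{C\sqrt{\log n\log\log n}}\bigr\}.$$

| Problem | Model | Previous time and space | Time per character | Space | Reference |
|---|---|---|---|---|---|
| $k$-LED-PAL/SQ | Streaming | $\tilde O(k^2)$ [4] | $\tilde O(k\Gamma)$, amortised | $\tilde O(k\Gamma)$ | Thm 3.1 |
| $k$-edit pattern matching | Streaming | $\tilde O(k^2)$ [6] | $\tilde O(k\Gamma)$, amortised | $\tilde O(k\Gamma)$ | Thm 3.8 |
| $k$-LED-PAL/SQ | Read-only | $\tilde O(k^4)$ [4] | $\tilde O(k)$, worst case | $\tilde O(k)$ | Thm 4.1 |

Section 5 shows that streaming algorithms need $\Omega(k)$ space, and that $\tilde O(k^{1-\varepsilon})$ time per character would refute the Strong Exponential Time Hypothesis (SETH).

We fall short of the ideal streaming result in two ways. The factor $\Gamma$ is not polylogarithmic, and our streaming time bound is amortised, whereas the $\tilde O(k^2)$ bound of [4] holds for every character. Section 5 also explains why our method cannot remove $\Gamma$.

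### 1.1 Related work

**Sketches and streaming.** Edit distance sketches of size $\tilde O(k^2)$ are given in [5, 16]. Koucký and Saks [18] achieved size $k\cdot2^{O(\sqrt{\log n\log\log n})}$, with an offline construction in time $n^{O(1)}$ and a decoding time bound that is cubic in $k$.

Section 3 builds on two of their ideas: decompose the string at geometrically decreasing scales, and mark each piece with a hash that tolerates few edits. We replace their hierarchical mismatch recovery by a plain reduction to the Hamming distance, and we compute everything in one pass. The hash adapts the embeddings of Chakraborty, Goldenberg, and Koucký [7] and of Ostrovsky and Rabani [24], using the precision sampling of Andoni, Krauthgamer, and Onak [2]. Running Hamming distance algorithms on a stream of encoded pieces is the strategy of [4, 5, 6].

**Read-only model.** We know of no improvement on [4] for Problem 1.1. For the related offline problem of pattern matching with edits, Kociumaka [14] recently obtained $\tilde O(n+k^3n/m)$ time with $\tilde O(k^3)$ extra space, where $m$ is the pattern length.

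## 2 Preliminaries

We write $U(i..j]=U[i+1]\cdots U[j]$, omit indices at the ends of $U$, and denote the reverse of $U$ by $U^R$. Letters are positive integers bounded by $n^{O(1)}$. We write $\mathsf{hd}$ for the Hamming distance. The *mismatch information* $\mathsf{MI}(U,V)$ lists the positions where $U$ and $V$ differ, together with both letters. An LCP query returns the length of the longest common prefix of two given suffixes.

The greedy LZ77 parse of $U$ repeatedly takes the longest phrase that is a single letter or has an occurrence starting earlier in $U$. From any starting position, it advances at least as far as any other such parse with the same number of phrases. Its size is denoted by $z(U)$. If $U$ has at most $\delta\ell$ distinct substrings of each length $\ell$, then $z(U)=O(\delta\log n)$ [15, 25].

**Fact 2.1** ([22]). A string $W$ can be maintained deterministically in $\tilde O(z(W))$ space, with $\tilde O(1)$ time for each of the following: accessing, inserting, or deleting a letter; inserting a copy of a fragment of $W$; and answering an LCP query.

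### 2.1 Edit distance, palindromes, and squares

We write $\mathsf{ed}$ for the edit distance, and $\mathsf{ed}_{\le k}$ for the same value replaced by $\infty$ when it exceeds $k$. The *indel distance* $\mathsf{id}$ forbids substitutions.

Neither distance increases when we remove the first letters of both strings, their last letters, or all occurrences of some letter. In particular,
$$\mathsf{ed}(U(a..b],V(a..b])\le \mathsf{ed}(U,V)\qquad\text{whenever }|U|=|V|.\tag{1}$$
The banded dynamic program [28] maintains $\mathsf{ed}_{\le k}(X[..x],Y)$ for all $x$, using $O(k)$ space and $O(k)$ time per letter appended to $Y$.

**Fact 2.2** ([4]). We have $\mathsf{ed}(U,\mathrm{SQ})=\min_m\mathsf{ed}(U[..m],U(m..])$ and
$$\mathsf{ed}(U,\mathrm{PAL})=\tfrac12\mathsf{ed}(U,U^R)=\min_{a,\ a'\in\{a,a+1\}}\mathsf{ed}(U[..a]^R,U(a'..]).$$

### 2.2 Distances within a band

The next lemma is a small-space version of Tiskin's seaweed technique, viewed as a network of comparators [20, 27]. See [8] for a related use of LCP queries.

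**Lemma 2.3.** For strings $X,Y$ and $w\ge1$, there is a deterministic structure of size $O(w)$, called the *$w$-summary*, with the following properties.

- (a) It is built using $O(w^2)$ LCP queries, $\tilde O(w^2)$ further time, and $O(w)$ space.
- (b) Appending a letter to $X$ or $Y$ takes $O(w)$ time and accesses to the strings.
- (c) In $\tilde O(w)$ time, it answers any $O(w)$ queries $\mathsf{ed}_{\le w}(X(x..x'],Y(y..])$ with $xy=0$ and $|x-y|\le w$.

*Proof.* Insert a fixed new letter before every letter of both strings. The indel distance of the new strings is twice the edit distance of the old ones [27], and LCP queries translate directly. We therefore work with $\mathsf{id}$ and threshold $2w$.

Put $W=4w+1$. Cell $(x,y)$ lies on *diagonal* $x-y$, and it is *active* if $|x-y|<W$ and $X[x]\ne Y[y]$. Consider the grid graph with horizontal and vertical edges of cost one and a free diagonal edge into each inactive cell.

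Fix a source on the boundary $xy=0$, lying on a diagonal $s$ with $|s|\le2w$. Give the boundary point of diagonal $d$ the initial value $|d-s|$, and let $F$ be the resulting distance function. Clearly, $F$ is at most the indel distance from the source. Conversely, a path of value at most $2w$ avoids the diagonals $\pm W$, so it is a true alignment starting at some boundary point. Moving its start to the source costs at most its initial value. Hence the two quantities agree up to the threshold $2w$.

We can compute $F$ in place. Process the cells in any order extending the coordinatewise order, and let $f[d]$ be the latest value on diagonal $d$. By induction, neighbouring entries differ by exactly one. An inactive cell changes nothing, and an active cell on diagonal $d$ sets $f[d]=1+\min\{f[d-1],f[d+1]\}$. In terms of $\delta_d=f[d]-f[d-1]$, this replaces $(\delta_d,\delta_{d+1})=(-1,+1)$ by $(+1,-1)$ and preserves the other three patterns.

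The summary is an array $\pi$, initialised to $\pi[d]=d$ for $d\in(-W..W]$. An active cell on diagonal $d$ swaps $\pi[d]$ and $\pi[d+1]$ if $\pi[d]<\pi[d+1]$. Then, for all sources simultaneously, $\delta_d=+1$ holds exactly when $\pi[d]>s$. Since $f[-W]=W+s$, each query reduces to counting the entries larger than $s$ in a prefix of $\pi$. This gives (c). An appended letter adds $O(w)$ active cells, which gives (b).

For (a), use the row-major order. For each $d$ with $\pi[d]<\pi[d+1]$, keep the next active cell of diagonal $d$ in a priority queue; it is found with one LCP query. Each swap affects three diagonals and adds an inversion to $\pi$, so there are $O(w^2)$ swaps. ∎

### 2.3 Models of computation

We use the models of [4]. A streaming algorithm sees each character once and pays for everything it stores. A read-only algorithm also has free random access to the characters read so far. *Amortised* time $t$ means that each prefix $T[..i]$ is processed in total time $O(it)$. "With high probability" (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$.

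## 3 Streaming algorithms for the LED problems

In this section, we prove the following theorem.

**Theorem 3.1.** There are randomised streaming algorithms that solve $k$-LED-PAL and $k$-LED-SQ w.h.p., using $\tilde O(k\Gamma)$ space and $\tilde O(k\Gamma)$ amortised time per character.

We cut the text into compressible pieces, encode them so that each edit causes $\tilde O(\Gamma)$ mismatches in expectation, and apply the following tools.

**Fact 3.2.** Given a threshold $d$, each of the following can be done w.h.p. on streams of length $n^{O(1)}$, using $\tilde O(d)$ space and $\tilde O(d)$ time per symbol.

- (a) Maintain two strings under appending and prepending, and report their mismatch information if their Hamming distance is at most $d$ [9].
- (b) Given a pattern followed by a text, report each occurrence with at most $d$ mismatches, with its mismatch information [9].
- (c) After each prefix of even length, report the mismatch information between its halves if their Hamming distance is at most $d$ [4, Section 3.2].

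We condition throughout on the event that distinct fragments of the input and of its reverse have distinct Karp–Rabin fingerprints. This holds w.h.p. and lets us hash a fragment through its fingerprint. All strings that we cut or encode are such fragments. Different hash functions use independent seeds.

### 3.1 Cutting a string into compressible pieces

A *window* is a fragment whose length is in $\{2,4,8,\dots\}$. For a power of two $t$, a *$t$-sample* contains each string of such a length $\ell$ with probability $1/(\ell t)$. A string and its reverse are sampled together, and the choices are otherwise $C\log n$-wise independent.

A sampled window is *minimal* if it contains no other sampled window. The *cuts* of $U$ are the centres of its minimal sampled windows, and they split $U$ into *pieces*. The pieces of $U^R$ are the reversed pieces of $U$. No piece contains a sampled window, because such a window contains a minimal one and hence a cut. The expected number of cuts is at most $|U|/t$.

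An alignment of $U$ onto $V$ *respects the cuts* if both strings have equally many pieces and it maps the $j$th piece of $U$ onto the $j$th piece of $V$ for every $j$. The next lemma is a simple substitute for the decomposition of [5].

**Lemma 3.3.**

- (a) W.h.p., every fragment $U$ with no sampled window satisfies $z(U)=\tilde O(t)$.
- (b) A fixed alignment of cost $e$ respects the cuts with probability at least $1-2e\log n/t$.

*Proof.* (a) By the Chernoff bound for limited independence [26], w.h.p. every fragment with more than $C\ell t\log n$ distinct windows of length $\ell$ contains a sampled one. Every substring of $U$, except near the end of $U$, extends to a window at most twice as long. Hence $U$ has $O(\ell t\log n)$ distinct substrings of each length $\ell$, and $z(U)=O(t\log^2n)$.

(b) In each string, at most $e\ell$ windows of length $\ell$ are not matched letter by letter with a window of the other string. By the union bound, none of them is sampled, except with probability $2e\log n/t$. In that case the alignment gives a bijection between the sampled windows that preserves containment. It therefore maps minimal windows onto minimal windows, and cuts onto cuts. ∎

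**Finding the cuts.** We maintain the longest suffix $W$ of the scanned text that has no sampled window. We also maintain rolling fingerprints of its suffixes of lengths $2,4,8,\dots$ and of their reverses.

Suppose that a new letter completes a sampled window within the extended suffix. The shortest such window is minimal. We report its centre and then delete everything up to and including its first letter. Every minimal window is found in this way, and the unfinished piece always lies within $W$. With $W$ stored by Fact 2.1, the scan takes $\tilde O(t)$ space and $\tilde O(1)$ amortised time per letter.

### 3.2 A hash that tolerates few edits

**Lemma 3.4.** For $0<\theta=\tilde O(k)$, there is a random function $f_\theta$ from $\Sigma^{\le n}$ to $O(\log n)$-bit integers, with a seed of $\tilde O(\Gamma)$ bits, such that:

- (a) $\Pr[f_\theta(U)\ne f_\theta(U')]\le\tilde O(\Gamma)\cdot\mathsf{ed}(U,U')/\theta$;
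- (b) if $\mathsf{ed}(U,U')>\theta$, then $f_\theta(U)\ne f_\theta(U')$ w.h.p.;
- (c) given random access to $U$, the value $f_\theta(U)$ is computed in $\tilde O(k|U|)$ time and $\tilde O(k)$ space.

*Proof.* We give one construction for each term in the definition of $\Gamma$. Strings are padded with zeros, and arithmetic is modulo a large prime of size $n^{O(1)}$. Let $e=\mathsf{ed}(U,U')\ge1$.

**The bound $\sqrt k$.** Run the walk of [7] for $Cn$ steps. Step $j$ reads the letter $a_j$ under a pointer and advances the pointer by $r_j(a_j)\in\{0,1\}$, where $r_j$ is a fresh pairwise independent function. Select each step with probability $\varrho=\min\{1,C\log n/\theta\}$. Output the sum of $a_j\xi^j$ over the selected steps, for a random $\xi$. W.h.p., the pointer reaches the padding after $O(|U|+\log n)$ steps, which gives (c).

Let $M$ count the steps in which the walks on $U$ and $U'$ read different letters. The two walks trace an alignment of cost at most $M$. Thus $M\ge e$ w.h.p., and (b) follows.

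For (a), consider the indel distance between the unread suffixes, which is initially at most $2e$. Steps reading equal letters preserve it. In any other step, advancing a suitable pointer alone decreases it by one, and advancing the other alone increases it by at most one. The remaining two outcomes do not increase it, and all four outcomes are equally likely. Once it is zero, the walks agree forever.

Comparison with a lazy simple random walk gives $\Pr[M>x]=O(e/\sqrt x)$. So some selected step reads different letters with probability at most
$$\mathbb E\min\{1,\varrho M\}=O(e\sqrt\varrho)=\tilde O(\sqrt k)\cdot e/\theta .$$
For fixed $U,U'$, the events considered are decided in $O(\log n)$ space while reading the random bits once. Nisan's generator [21] therefore reduces the seed to $\tilde O(1)$ bits, with inverse-polynomial error.

**The bound $2^{O(\sqrt{\log n\log\log n})}$.** Let $b=\lceil2^{\sqrt{\log n\log\log n}}\rceil$ and $\beta=C\log n$. For each level $j\ge0$ and each $\theta>0$, we define $f_{j,\theta}$ on strings $V$ of length $2b^j$. The first half of $V$ is called its *core*.

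If $\theta\ge b^j$, the value is $0$. If $j=0$ and $\theta<1$, the value is $V[1]$. Otherwise, put $\ell=b^{j-1}$. Level $j$ has a random element $\xi$ and independent values $\alpha_0,\dots,\alpha_{b-1}$, uniform in $\{1/b,2/b,\dots,1\}$. For $u\in[0..b)$, put $\theta_u=\theta\alpha_u/\beta$ and $w_u=\lceil\theta_u\rceil$. If $\theta_u\ge\ell$, let $v_u=0$. Otherwise, choose $v_u$ by min-hashing from the multiset
$$\bigl\{f_{j-1,\theta_u}\bigl(V(u\ell+s\,..\,u\ell+s+2\ell]\bigr):s\in[0..w_u)\bigr\}.$$
Finally, set $f_{j,\theta}(V)=\sum_u v_u\xi^u$.

Min-hashing here means numbering the copies of each value, applying an approximately min-wise independent function [12] to the resulting pairs, and returning the value in the minimal pair. If two multisets of size $w$ share all but $x$ elements, the choices differ with probability at most $4x/w$.

The function $f_\theta$ is $f_{J,\theta}$ for $J=\lceil\log_b n\rceil$, applied to the padded string. Padding at most doubles the edit distance, and the padded cores are at distance at least $e$.

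(a) We show that $\Pr[f_{j,\theta}(V)\ne f_{j,\theta}(V')]\le D_j\,\mathsf{ed}(V,V')/\theta$, with $D_0=1$. Take an optimal alignment, of cost $e'$, and let $e_u$ be its cost on $V(u\ell..(u+3)\ell]$. Then $\sum_ue_u\le3e'$.

The alignment pairs the starting positions of all but $3e'$ of the $w_u$ fragments in $V$ with those of fragments in $V'$. Paired fragments are at distance at most $2e_u$. By induction, for fixed $\alpha_u$,
$$\Pr[v_u\ne v'_u]\le\frac4{w_u}\Bigl(3e'+w_u\frac{2e_uD_{j-1}}{\theta_u}\Bigr)\le\frac{12e'+8e_uD_{j-1}}{\theta_u}.$$
Since $\mathbb E[1/\theta_u]=O(\log^2n)/\theta$, we obtain $D_j=O(\log^2n)(b+D_{j-1})$. Hence $D_J=2^{O(\sqrt{\log n\log\log n})}$.

(b) Suppose that the cores of $V$ and $V'$ are at distance more than $\theta$. Let $d_u$ be the distance between their $u$th blocks of length $\ell$, so that $\sum_ud_u>\theta$. The event $5\theta_u\le d_u$ has probability at least $\min\{1,\beta d_u/(5\theta)-1/b\}$. Thus it occurs for some $u$, except with probability $\exp(1-\beta/5)$. Moreover, w.h.p. different tuples $(v_u)$ give different sums.

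By a union bound, both statements hold at every node of the recursion tree and for every pair of positions in the padded $U$ and $U'$. Under this event, we show by induction that equal values imply cores at distance at most $\theta$. Otherwise, take $u$ with $5\theta_u\le d_u$; then $\theta_u<\ell$. Since $v_u=v'_u$, there are shifts $s,s'<\theta_u$ with equal values at level $j-1$. This gives $d_u\le\theta_u+2s+2s'<5\theta_u$, a contradiction.

(c) The thresholds decrease geometrically, so each node of the recursion is needed at no more than $1+\theta$ consecutive positions. We evaluate its children one at a time, slide a window over their values using counters and a heap, and accumulate the sums. This takes $\tilde O(1+\theta)$ time per node and space per level. Nodes that start in the padding have value $0$ and are skipped, which leaves at most $|U|$ nodes per level. ∎

### 3.3 Encoding a piece

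Fix a power of two $K=\Theta(k\log n)$ with $K\ge Ck\log n$. We encode non-empty strings $B$ that satisfy the bound $z(B)=\tilde O(K)$ of Lemma 3.3(a).

**Lemma 3.5.** There is a random map $\mathsf{enc}$ from such strings to strings of $\mu=\tilde O(k)$ symbols, each of $O(\log n)$ bits, with the following properties.

- (a) Given random access to $B$, it is computed in $\tilde O(k|B|)$ time and $\tilde O(k)$ space.
- (b) $\mathbb E\,\mathsf{hd}(\mathsf{enc}(B),\mathsf{enc}(B'))\le\tilde O(\Gamma)\cdot\mathsf{ed}(B,B')$.
- (c) W.h.p., the set $I=\mathsf{MI}(\mathsf{enc}(B),\mathsf{enc}(B'))$ yields $\mathsf{ed}_{\le2k}(B,B')$ in $\tilde O(|I|+\min\{k,\mathsf{ed}(B,B')\}^2)$ time and $\tilde O(|I|+k)$ space.
- (d) W.h.p., $\mathsf{enc}(B)$ provides access to the letters of $B$ in $\tilde O(1)$ time, after $\tilde O(k)$ preprocessing.

The encoding combines a parse tree of $B$ with labels on its letters.

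**The parse tree.** We use randomised recompression [11, 13] with $H=C\log n$ levels. The nodes of level $0$ are the letters. The *name* of a node consists of its level and the length and fingerprint of the fragment that it spans.

An odd level merges maximal runs of equal names. An even level colours names *left* or *right* by a pairwise independent function, merges each adjacent left–right pair, and copies the other nodes. The *rule* of a node lists the names of its children, with runs written as powers.

Whether two neighbours merge depends only on their names, so a name determines the whole subtree. After an odd level, neighbours have different names and merge with probability $1/4$. Thus w.h.p. level $H$ consists of a single root.

**Claim 3.6.** Suppose that a fragment of $B$ equals a fragment of $B'$. Then all but $O(H^2)$ nodes of $B$ overlapping it lie inside it and have a *twin*: a node of $B'$ with the same name at the corresponding position. Moreover, the nodes overlapping any fragment $U$ of $B$ have $O(z(U)H^2)$ distinct names.

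*Proof.* We show that level $j$ has a contiguous, possibly empty, sequence of nodes with twins, and at most $2j$ other nodes overlapping the fragment. Boundaries inside this sequence are kept or removed identically in both strings. Hence all parents of its nodes, except possibly the first and the last, have twins. This proves the first statement by induction.

For the second, apply the first statement to each LZ77 phrase of $U$ and its earlier occurrence. Among the nodes with a given name that overlap $U$, the leftmost has no such twin. It is therefore one of the $O(H^2)$ exceptions of some phrase. ∎

**The labels.** For a power of two $t\le K$, put $\theta_t=t/(C\log^2n)$. Define the *$t$-label* of position $p$ in a string $U$ as follows.

- If $\theta_t<1$, it is $(f_{\theta_t}(U),p)$.
- Otherwise, cut $U$ using a $(t/2)$-sample. The label consists of $f_{\theta_t}(U)$, the index of the piece containing $p$, and the $(t/2)$-label of that letter within its piece.

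Each scale $t$ has its own hash function and sample. The *label* of a letter of $B$ is the tuple of its $K$-labels in $C\log n$ independent repetitions.

**Claim 3.7.** Fix an optimal alignment $\mathcal A$ of $B$ onto $B'$, of cost $e$.

- (i) W.h.p., any two letters of $B$ and $B'$ with equal labels are matched by $\mathcal A$.
- (ii) There is a random family of fragments of $B$ and $B'$, of expected total LZ77 size $\tilde O(\Gamma e)$, such that every letter outside it is matched by $\mathcal A$ to a letter with the same label.

*Proof.* (i) Fix two letters that $\mathcal A$ does not match, and one repetition. Follow the pieces $U,U'$ containing them for as long as $\mathcal A$ maps $U$ onto $U'$.

If $\mathsf{ed}(U,U')>\theta_t$, the hashes differ w.h.p. Otherwise, suppose that $\theta_t\ge1$. Then $\mathcal A$ respects the next cuts, except with probability $4/(C\log n)$. In that case, either the indices differ or we continue at the next scale. If instead $\theta_t<1$, then $U=U'$. The optimal alignment matches them letter by letter, so the two offsets differ.

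There are $O(\log n)$ scales, so the $K$-labels coincide with probability at most $1/2$. The repetitions and a union bound finish the proof.

(ii) In each repetition, start with the pair $(B,B')$ at scale $K$. At the last scale, a pair $(U,U')$ *breaks* if $U\ne U'$. At the other scales, it breaks if its hashes differ or $\mathcal A$ does not respect its cuts; if it does not break, we continue with all pairs of corresponding pieces. The family consists of the strings in broken pairs, and letters outside it have the required property.

Condition on the larger scales. By Lemmas 3.3(b) and 3.4(a), a pair at scale $t$ breaks with probability at most $\tilde O(\Gamma)\,\mathsf{ed}(U,U')/t$. Its strings have LZ77 size $\tilde O(t)$ w.h.p. The distances of the pairs at one scale sum to at most $e$. Summing over scales and repetitions gives the bound. ∎

*Proof of Lemma 3.5.* For each name of positive level in the tree of $B$, list its nodes from left to right, recording the labels of their first and last letters. The *entry* of the name consists of the name, its rule, and a fingerprint of this list. By Claim 3.6, there are $\tilde O(k)$ entries.

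Hash the names pairwise independently into each of $C\log n$ tables, whose size is twice this bound. A cell holds an entry if exactly one name is hashed to it, and is empty otherwise. The string $\mathsf{enc}(B)$ is the sequence of all cells. W.h.p., every entry appears in some cell, so the rules are available and (d) follows.

(a) Scan $B$ from left to right, keeping one unfinished node per level and a dictionary of entries. For each scale and repetition, a cut-finding scan runs ahead to the end of the current piece, which is then hashed. The pieces of one scale partition $B$, so Lemma 3.4(c) gives the bounds.

(b) Equal strings have equal encodings, so assume that $e=\mathsf{ed}(B,B')\ge1$. An optimal alignment consists of at most $e+1$ matched fragments and $e$ edits. By Claim 3.6, only $O(eH^2)$ nodes lack a twin under it. The nodes overlapping the family of Claim 3.7(ii) have $\tilde O(\Gamma e)$ distinct names in expectation.

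Every remaining name has the same list in both strings, and hence the same entry. Each other name affects $O(\log n)$ cells. The low-probability failures contribute at most $\mu n^{-c}\le1$ to the expectation.

(c) Call a name *revealed* if it has an entry in $I$. W.h.p., every name whose lists in $B$ and $B'$ differ is revealed. If $I$ is empty, then $B=B'$. Otherwise, both roots are revealed.

Expand the roots using the revealed rules. Replace each unrevealed name of positive level and length $\ell$ by $\ell$ consecutive new integers reserved for that name. This gives strings $\tilde B,\tilde B'$ of the original lengths. Equal symbols in them stand for equal letters, so $\mathsf{ed}(\tilde B,\tilde B')\ge\mathsf{ed}(B,B')$.

For the converse, fix an optimal alignment $\mathcal A$ and two letters that it matches. Suppose that one of them has an unrevealed ancestor $u$. The other string has a node $u'$ with the same name and the same two labels. By Claim 3.7(i), $\mathcal A$ matches the first letters of $u$ and $u'$, and also their last letters. Being optimal, it matches $u$ with $u'$ letter by letter.

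By symmetry, the highest unrevealed ancestors of the two letters have the same name and contain them at the same offset. If neither letter has such an ancestor, both are left unchanged. In both cases the letters receive equal symbols. Hence $\mathsf{ed}(\tilde B,\tilde B')=\mathsf{ed}(B,B')$.

The new strings have grammars of size $O(|I|)$ and depth $H$, whose leaves are letters and intervals of integers. After $\tilde O(|I|)$ preprocessing, we can compute fingerprints of their prefixes, and thus answer LCP queries w.h.p., in $\tilde O(1)$ time. We apply Lemma 2.3 with $w=1,2,4,\dots$, stopping when the distance is found or $w\ge2k$. ∎

### 3.4 Algorithms

We run $C\log n$ independent copies of the following procedure and report the smallest estimate, capped at $k+1$.

A copy cuts the text using a $K$-sample. Let $Z_1,\dots,Z_q$ be the pieces of $T[..i]$, of which $Z_q$ is unfinished. The copy stores $Z_1$ by Fact 2.1 and encodes each piece when it is finished. While $q=1$, the whole text is stored, and the copy obtains exact answers by running the algorithm of Theorem 4.1 on it.

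Below, $q\ge2$. We use Fact 3.2 with a sufficiently large threshold $d=\tilde O(k\Gamma)$. An estimate is $\infty$ if this threshold is exceeded or a sum of decoded distances exceeds $2k$.

**Palindromes.** Using Fact 3.2(a), we compare
$$\mathsf{enc}(Z_2)\cdots\mathsf{enc}(Z_{q-1})\quad\text{with}\quad\mathsf{enc}(Z_{q-1}^R)\cdots\mathsf{enc}(Z_2^R).$$
The estimate is
$$\mathsf{ed}_{\le k}(Z_1^R,Z_q)+\tfrac12\sum_{j=2}^{q-1}\mathsf{ed}(Z_j,Z_{q+1-j}^R).$$
After each new cut, we decode the sum by Lemma 3.5(c) and restart a banded dynamic program for the first term.

By Fact 2.2, the estimate is never too small. If the true distance is at most $k$, fix an optimal alignment of $T[..i]$ onto its reverse. It respects the cuts with probability at least $0.9$. In that case, by Lemma 3.5(b) and Markov's inequality, the threshold $d$ suffices with probability at least $0.9$, and the estimate is exact.

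**Squares.** Let $\bot$ be a symbol that appears in no encoding. We feed the stream $\bot^\mu\,\mathsf{enc}(Z_2)\,\mathsf{enc}(Z_3)\cdots$ to Fact 3.2(c). If $q$ is even, the estimate is $\infty$.

If $q=2s+1$, the comparison pairs $\bot^\mu$ with $\mathsf{enc}(Z_{s+1})$, which reveals $Z_{s+1}$ by Lemma 3.5(d). It also pairs $\mathsf{enc}(Z_j)$ with $\mathsf{enc}(Z_{s+j})$ for $j\in[2..s]$. The estimate is
$$\min_{VV'=Z_{s+1}}\bigl(\mathsf{ed}_{\le k}(Z_1,V')+\mathsf{ed}_{\le k}(V,Z_q)\bigr)+\sum_{j=2}^{s}\mathsf{ed}(Z_j,Z_{s+j}).$$
After the cut, we decode the sum and compute the $O(k)$ finite values $\mathsf{ed}_{\le k}(Z_1,V')$ by a banded dynamic program on the reversed strings. Another banded dynamic program maintains the values $\mathsf{ed}_{\le k}(V,Z_q)$.

Again, the estimate is never too small. If the true distance is at most $k$, fix an optimal split $m$ and an optimal alignment of $T[..m]$ onto $T(m..i]$. A sampled window crosses $m$ with probability at most $\log n/K$. So, with probability at least $0.9$, none does and the alignment respects the cuts.

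The cuts of $T[..i]$ are then those of its two parts, and each part has the same number $s$ of them. If $s=0$, the copy is exact. Otherwise, $m$ lies in $Z_{s+1}$, and the estimate is exact whenever the threshold $d$ suffices. The latter has probability at least $0.9$.

**Summary.** A copy uses $\tilde O(k\Gamma)$ space. We bound its expected time on $T[..i]$.

- Encoding the pieces takes $\tilde O(ki)$ time. So do the dynamic programs for $V'$, since each piece plays the role of $Z_{s+1}$ at most once.
- Each cut costs $\tilde O(\mu d+k^2)=\tilde O(k^2\Gamma)$ time for Fact 3.2 and for decoding. The expected number of cuts is at most $i/K$.
- Restarting a dynamic program after a sampled window of length $\ell$ costs $\tilde O(k\ell)$ time. At each position, this happens with probability at most $1/(\ell K)$.
- All other work takes $\tilde O(k)$ amortised time per character.

The expected total is $\tilde O(ik\Gamma)$. We stop a copy if it exceeds its space bound, or exceeds this time bound by a factor $C\log n$. By Markov's inequality, applied at the powers of two, this happens with probability at most $0.1$.

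W.h.p., no copy ever underestimates. For each $i$ with answer at most $k$, each copy is exact with probability at least $1/2$. This proves Theorem 3.1. ∎

The same method applies to pattern matching.

**Theorem 3.8.** Given a pattern $P$ followed by a text $T$, both of length at most $n$, a streaming algorithm can report $\min_j\mathsf{ed}_{\le k}(P,T(j..i])$ for every $i$ w.h.p., using $\tilde O(k\Gamma)$ space and amortised time per character.

*Proof.* Suppose that a copy cuts $P$ into pieces $P_1,\dots,P_{s+1}$ with $s\ge1$. It stores $P_1$ and $P_{s+1}$. Using Fact 3.2(b), it searches for $\bot^\mu\mathsf{enc}(P_2)\cdots\mathsf{enc}(P_s)$ in $\mathsf{enc}(Z_1)\cdots\mathsf{enc}(Z_{q-1})$. An occurrence at the end of this stream reveals $Z_{q-s}$. The estimate is
$$\min_{V\text{ suffix of }Z_{q-s}}\mathsf{ed}_{\le k}(P_1,V)+\sum_{j=2}^s\mathsf{ed}(P_j,Z_{q-s-1+j})+\mathsf{ed}_{\le k}(P_{s+1},Z_q).$$
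The analysis is that for squares, with the start of an optimal occurrence in place of $m$.

Now suppose that $P$ has no cut. We store $P$ followed by the suffix $W$ of Section 3.1 in one structure of Fact 2.1. Every $k$ steps, we build the $3k$-summary of $P$ and the last $\min\{|W|,|P|+k\}$ letters of the text. We extend it as letters arrive, and query all starting offsets up to $3k$. This takes $\tilde O(k)$ amortised time and finds every occurrence that has no sampled window. If the alignment of an occurrence respects the cuts, the occurrence has none. ∎

## 4 Deterministic read-only algorithms for the LED problems

**Theorem 4.1.** There are deterministic online read-only algorithms that solve $k$-LED-PAL and $k$-LED-SQ using $\tilde O(k)$ space and $\tilde O(k)$ worst-case time per character.

One summary from Lemma 2.3 answers $2k$ consecutive prefixes, at the cost of $O(k^2)$ LCP queries. These queries are fast if the text is compressible. We show that slow queries are needed only at positions far apart, because two nearby positions would make the text approximately periodic.

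### 4.1 LCP queries in partially compressed strings

**Fact 4.2** (Kosolobov and Sivukhin [17]). Let $Z$ be a read-only string of length $N$ over an alphabet of size $N^{O(1)}$, and let $4\le\tau=O(N/\log^2N)$. In $\tilde O(N)$ time and $O(N/\tau)$ space, one can deterministically construct a set $S$ of $O(N/\tau)$ positions with the following properties.

- If $Z[i-\tau..i+\tau]=Z[j-\tau..j+\tau]$, then $i\in S$ if and only if $j\in S$.
- Every fragment of length $2\tau+1$ with no position in $S$ has a period at most $\tau/4$.

**Lemma 4.3.** Let $W$ be a string with random access, split into $z$ phrases. Each phrase is either a *copy*, given with an occurrence that starts earlier, or a *literal*. Suppose that the literals have total length at most $z\tau$. Then, in $\tilde O(z^2\tau)$ time and $\tilde O(z)$ space, we can deterministically build a structure that answers LCP queries on $W$ and $W^R$ in $\tilde O(\tau)$ time.

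*Proof.* By binary search, it suffices to test fragments for equality. Writing letters in binary increases $\tau$ by a logarithmic factor, so we may assume a binary alphabet.

Take every literal and the last letter of every copy, extend each by $4\tau$ letters on both sides, and let $Z$ be their concatenation. The leftmost occurrence of a substring of $W$ cannot lie within a copy. Thus every substring of length at most $4\tau+1$ occurs in $Z$. Pad $Z$ to length $\Theta((z+\log^2n)\tau)$ and apply Fact 4.2. By pairwise comparison, assign positive numbers to the $\tilde O(z)$ distinct substrings of length $2\tau+1$ centred in $S$.

Define $W'[p]$ as the number of $W[p-\tau..p+\tau]$, or as $0$ if it has none. Within a copy, all of $W'$ except $\tau$ symbols at each end repeats an earlier fragment. All other symbols of $W'$ can be read off from $S$, and only $\tilde O(z)$ of them are nonzero. We can therefore build $W'$ in the structure of Fact 2.1 with $\tilde O(z)$ operations, using doubling for runs of zeros and for overlapping copies.

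Consider two equally long fragments of $W$. We claim that they are equal if and only if both of the following hold:

- their first and last $2\tau$ letters agree;
- the corresponding fragments of $W'$ agree, excluding $\tau$ symbols at each end.

Necessity is clear. For sufficiency, suppose that the first mismatch is at offset $j$. A nonzero symbol of $W'$ within distance $\tau$ of $j$ would force equality at $j$. So there is none, and both fragments have periods at most $\tau/4$ on the offsets $[j-\tau..j+\tau]$. They agree on the first $\tau$ of these offsets. By the periodicity lemma of Fine and Wilf, they agree on all of them, a contradiction. ∎

### 4.2 Batches and covers

For $i\le8k$, we use the textbook interval dynamic program for palindromes. For squares, we use Lemma 2.3(b,c) with $X=Y=T[..i]$ and $w=8k$. Both take $\tilde O(k)$ time per character.

For each multiple $r\ge8k$ of $2k$, *batch $r$* consists of the positions $i\in(r..r+2k]$. Put $c=r/2$ and $e=c+2k$. By Fact 2.2, a distance of at most $k$ is attained by a split in $[c-k..e]$. Up to the threshold $k$, we therefore have
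$$\mathsf{ed}(T[..i],\mathrm{SQ})=\min_{m\in[c-k..e]}\mathsf{ed}(T[..m],T(m..i]),$$
$$\mathsf{ed}(T[..i],\mathrm{PAL})=\min_{a\in[c-3k..c+k]}\bigl(\mathsf{ed}(T(a..e],\mathrm{PAL})+\mathsf{ed}(T[..a]^R,T(e..i])\bigr).$$
For the second formula, cut an optimal alignment at position $e$. The values $\mathsf{ed}(T(a..e],\mathrm{PAL})$ take $O(k^2)$ time and $O(k)$ space to compute. Thus each answer takes $\tilde O(k)$ time, given the $5k$-summary of
$$(X,Y)=\begin{cases}(T[..e],\ T(c-k..i])&\text{for squares,}\\ (T[..e]^R,\ T(e..i])&\text{for palindromes.}\end{cases}\tag{2}$$

For a *lead* $\lambda<c$, define two strings of length $c-\lambda$:
$$V_{r,\lambda}=T(c..r-\lambda]^R,\qquad U_{r,\lambda}=\begin{cases}T[..c-\lambda]^R&\text{for squares,}\\ T(\lambda..c]&\text{for palindromes.}\end{cases}$$
Put $\kappa=7k$. Suppose that some answer in batch $r$ is at most $k$. Moving the split to $c$ and the end to $r$ costs at most $6k$. So $T(c..r]$ is within distance $\kappa$ of $T[..c]$, or of $T[..c]^R$ for palindromes. By (1),
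$$\mathsf{ed}(U_{r,\lambda}[..L],V_{r,\lambda}[..L])\le\kappa\quad\text{for all }\lambda\text{ and }L.\tag{3}$$

**Covers.** Let $g\ge k$. Call a string *$g$-regular* if it equals $S_1S_2S_3$, where $|S_1|,|S_3|\le g$ and, for some $q\in(2\kappa..g]$,
$$\mathsf{ed}(S_2[..|S_2|-q],\,S_2(q..])\le2\kappa .$$
The last condition is vacuous if $|S_2|\le q$. By (1), fragments of $g$-regular strings are $g$-regular.

The *$g$-parse* of a string consists of $2g$ literal letters, then $4\kappa+1$ greedy LZ77 phrases, and then $g$ literal letters. It stops early if the string ends.

The $g$-parse spans every $g$-regular prefix. Indeed, the alignment above splits $S_2(q..]$ into at most $2\kappa$ letters and $2\kappa+1$ matched fragments. Each of these fragments occurs earlier, because $q>2\kappa$. So the greedy phrases reach the end of $S_2$.

For a string of length $\ell$, the $g$-parse takes $\tilde O(k\ell)$ time and $O(k)$ space to compute. Each phrase is found by binary search with constant-space pattern matching [10].

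A *$g$-cover* of a string is obtained by splitting it into $O(\log n)$ blocks and concatenating their $g$-parses, up to and including the first one that does not span its block. It has $\tilde O(k)$ phrases and $\tilde O(g)$ literal letters. It spans every $g$-regular prefix, since such a prefix meets each block in a $g$-regular prefix.

**Claim 4.4.** For fixed $\lambda$ and $g$, we can provide $g$-covers of $U_{r,\lambda}$ and $V_{r,\lambda}$ for every batch $r$, at time $r-\lambda+\Delta$, for any fixed $\Delta\ge0$. This takes $\tilde O(k)$ space and worst-case time per character. The covers do not depend on $\Delta$.

*Proof.* We first maintain a cover of $T[..p]^R$ while $p$ increases. For each $a\ge0$ and each multiple $x$ of $2^a$, we parse the block $T(x-2^a..x]^R$ while $p$ advances from $x$ to $x+2^a$. We keep the last four parses of each size.

Let $x_a=\max\{0,2^a(\lfloor p/2^a\rfloor-1)\}$. Then $x_0=p-1$, and each $T(x_{a+1}..x_a]$ consists of at most two blocks of size $2^a$ whose parses are available. Together with the letter $T[p]$, these blocks give the cover.

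Running this process at full speed, with a suitable lag, and truncating the result gives a cover of $V_{r,\lambda}$. Running it at half speed gives a cover of $U_{r,\lambda}$ for squares.

For palindromes, we treat $T(\lambda..]$ as a single block. We recompute its parse in the background whenever its length grows by a factor $4/3$. At time $t$, a parse for at least $(t-\lambda)/2$ letters is then available, and this is at least $c-\lambda$ when $t\ge r-\lambda$. We truncate it to $c-\lambda$ letters. ∎

Let $L$ be the smaller of the lengths spanned by the $g$-covers of $U_{r,\lambda}$ and $V_{r,\lambda}$. Call batch $r$ *$(\lambda,g)$-hard* if $L<c-\lambda$ and the two prefixes of length $L$ are within distance $\kappa$. By Lemmas 2.3 and 4.3 with $\tau=g/k$, this can be tested in $\tilde O(kg)$ time and $\tilde O(k)$ space.

**Lemma 4.5.** If $r<r'$ are both $(\lambda,g)$-hard, then $r'-r\le4\kappa$ or $r'-r\ge g$.

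*Proof.* Suppose that $\rho=r'-r$ satisfies $4\kappa<\rho<g$. Let $\sigma=\rho/2$ for squares and $\sigma=0$ for palindromes. Put $q=\rho-\sigma$, so that $q\in(2\kappa..g]$.

Let $u=U_{r',\lambda}$ and $v=T(r/2..r'-\lambda]^R$. The strings of batch $r'$ are prefixes of $u$ and $v$, and those of batch $r$ are prefixes of $u(\sigma..]$ and $v(\rho..]$. Let $L$ be the smallest of the four lengths spanned by the covers. All four strings are longer than $L$. We show that their prefixes of length $L+1$ are $g$-regular, which contradicts the choice of $L$.

This is immediate if $L\le\rho$, so assume that $L>\rho$. Write $\approx$ for edit distance at most $\kappa$. Hardness and (1) give
$$u[..L]\approx v[..L]\qquad\text{and}\qquad u(\sigma..\sigma+L]\approx v(\rho..\rho+L].$$
Applying (1) again, we obtain
$$u(\sigma..L-q]\approx v(\rho..L]\approx u(\sigma+q..L],\qquad v(\sigma..L]\approx u(\sigma..L]\approx v(\sigma+q..L+q].$$
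Hence $u[..\sigma+L+1]$ is $g$-regular with $S_2=u(\sigma..L]$, and $v[..\rho+L+1]$ is $g$-regular with $S_2=v(\sigma..L+q]$. In both cases $|S_1|=\sigma$ and $|S_3|=\sigma+1\le g$. The four prefixes are fragments of these two strings. ∎

### 4.3 Algorithm

We run the following procedure for all leads $\lambda\in\{2k,4k,8k,\dots\}$ in parallel, on the batches with $c>\lambda$. Each test and each solver takes its covers from an instance of Claim 4.4.

**Filtering.** For $g=k,2k,4k,\dots,\lambda/4$ in turn, we test whether batch $r$ is $(\lambda,g)$-hard, and we discard it at the first negative answer. The test for $g$ runs while $T(r-\lambda+g..r-\lambda+2g]$ is read. A batch that passes all tests is *$\lambda$-critical*. This is known by time $r-\lambda/2$. For $\lambda=2k$ there are no tests, so every batch is $2k$-critical.

**Computing the distances.** At time $r-\lambda/2$, we start a *solver* for each $\lambda$-critical batch $r$. The solver needs parses of the current strings $X$ and $Y$ of (2).

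If $2\lambda\ge c$, both strings have length $O(\lambda)$ and are treated as literals. Otherwise, the solver looks for a $g\le\lambda/2$ whose $g$-covers span all of $U_{r,2\lambda}$ and $V_{r,2\lambda}$, and quits if there is none. If there is one, then $X^R$ and $Y^R$ consist of prefixes of these two strings and $O(\lambda)$ further letters.

In either case, Lemma 4.3 applies to $X^RY^R$ with $z=\tilde O(k)$ and $\tau=\lambda/k$. The solver thus builds the $5k$-summary in $\tilde O(k\lambda)$ time. It then appends the remaining letters to $Y$, catching up with the input by time $r$, and reports the answers of the batch online. If no solver reports an answer for position $i$, we output $k+1$.

**Correctness.** A solver that does not quit is exact. Suppose that some answer in batch $r$ is at most $k$, and let $\lambda$ be the largest lead for which $r$ is critical. If $2\lambda\ge c$, its solver does not quit. Otherwise, $r$ is not $(2\lambda,g)$-hard for some $g\le\lambda/2$. By (3), this is possible only if both $g$-covers span their entire strings. So again the solver does not quit.

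**Summary.** A test for $g$ takes $\tilde O(kg)$ time, spread over $g$ steps. If $g>k$, it is run only on $(\lambda,g/2)$-hard batches. Batches are $2k$ apart, so by Lemma 4.5 only $O(1)$ tests for each pair $(\lambda,g)$ are active at any time.

Likewise, a solver lives for $O(\lambda)$ steps and takes $\tilde O(k)$ time per step. For $\lambda>2k$, it is run only on $(\lambda,\lambda/4)$-hard batches. So only $O(1)$ solvers per lead are active at any time.

There are $O(\log^2n)$ pairs $(\lambda,g)$, and each test, solver, and instance of Claim 4.4 uses $\tilde O(k)$ space and time per character. This proves Theorem 4.1. ∎

## 5 Lower bounds and limitations

**Proposition 5.1.** The following hold for both $k$-LED-PAL and $k$-LED-SQ.

- (a) For $n\ge2k$ and $|\Sigma|\ge3k$, every bounded-error streaming algorithm uses $\Omega(k)$ bits.
- (b) Under SETH, no algorithm takes $\tilde O(k^{1-\varepsilon})$ amortised time per character for all $k$, for any constant $\varepsilon>0$.

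*Proof.* (a) We reduce from the one-way Index problem, which requires $\Omega(k)$ bits [19]. Alice holds $X\in\prod_{j=1}^k\{a_j,b_j\}$. Bob holds an index $j$ and forms $Y=c_1\cdots c_{j-1}a_jc_{j+1}\cdots c_k$, where differently named letters are distinct.

If $X[j]=a_j$, then $XY$ is within distance $k-1$ of SQ, and $XY^R$ is within distance $k-1$ of PAL. Otherwise, all letters are distinct, and both distances are at least $k$ by Fact 2.2.

(b) Take $k=n$. Edit distance has no strongly subquadratic algorithm under SETH [3], so it suffices to encode $\mathsf{ed}(X,Y)$. Let $d=|X|+|Y|$, let $N=2d+1$, and let $\#$ be a new letter. We claim that
$$\mathsf{ed}(X\#^NY^R,\mathrm{PAL})=\mathsf{ed}(\#^NX\#^NY,\mathrm{SQ})=\mathsf{ed}(X,Y).$$
Both distances are clearly at most $\mathsf{ed}(X,Y)\le d$. So the two parts of an optimal split differ in length by at most $d$.

If the split lies in the run of $\#$ following $X$, deleting all letters $\#$ gives the lower bound. The only other possibility, which arises for squares, is a split $X=X_1X_2$. An optimal alignment then matches some $\#$ with another, so it costs at least $|X_2|+\mathsf{ed}(X_1,Y)\ge\mathsf{ed}(X,Y)$. ∎

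Whether $\tilde O(k)$ space suffices in the streaming model remains open. The factor $\Gamma$ enters only through Lemma 3.4. For $k=n$, that lemma gives an $\ell_1$ metric
$$\sum_{\theta\in\{1/2,1,2,\dots,2^{\lceil\log n\rceil}\}}\theta\cdot\Pr[f_\theta(U)\ne f_\theta(V)]$$
that approximates the edit distance within a factor $\tilde O(\Gamma)$. A recent preprint [23] shows that every such embedding has distortion $2^{\Omega(\sqrt{\log n\log\log n})}$. Given that result, Lemma 3.4 is optimal for large $k$ up to the constant in the exponent, and a polylogarithmic overhead would need a different method.
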